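\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LM}{\mathbb{L}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\bnabla}{\overline{\nabla}}
\newcommand{\second}{\mathrm{II}}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\title[Entire spacelike radial graphs: a short existence proof]{A short existence proof for entire spacelike radial graphs with prescribed mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cora, Iacopetti and Maniscalco on the existence of spacelike radial graphs in $\LM^{m+1}$ that have prescribed mean curvature and are asymptotic to a light cone. The gradient estimate comes from comparing a solution with its reflections in hyperbolic space, and the equation is never differentiated. The proof also gives an explicit bound for the tilt function, and shows that the monotonicity and positivity assumptions on the curvature can be dropped.
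\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
Let $m\ge2$, and let $\LM^{m+1}$ be the Lorentz--Minkowski space, with metric $\eta=\langle\cdot,\cdot\rangle$ of signature $(-,+,\dots,+)$. The future-pointing unit timelike vectors form the hyperbolic space $(\h^m,h)$. Given a point $o\in\LM^{m+1}$, each function $u:\h^m\to\R$ defines a \emph{radial graph}
\[
\Sigma_u=\{o+e^{u(q)}q\;;\ q\in\h^m\}
\]
inside the chronological future $I^+(o)$. When $\Sigma_u$ is spacelike, we write $N$ for its future-pointing unit normal and $H_u$ for its mean curvature, normalized so that $\h^m$ has mean curvature $1$. The \emph{tilt function} is $w_u=-\langle N,T\rangle$, where $T$ is the vector field on $I^+(o)$ with value $q$ at the point $o+e^tq$. The graph is called \emph{asymptotic to the light cone} of $o$, or \emph{ALC}, when its domain of dependence $\mathcal D(\Sigma_u)$ equals $I^+(o)$.

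For a function $\bar H$ on $I^+(o)$, one looks for a spacelike radial graph with
\begin{equation}\label{eq:problem}
H_u=\bar H|_{\Sigma_u},\qquad \mathcal D(\Sigma_u)=I^+(o).
\end{equation}
The Euclidean model for this problem is the theorem of Treibergs and Wei \cite{TW} on star-shaped closed hypersurfaces, and a version for the scalar curvature in $\LM^{m+1}$ was treated by Bayard and Delano\"e \cite{BD}. Cora, Iacopetti and Maniscalco \cite[Theorem 1.3]{CIM} solved \eqref{eq:problem} for positive $\bar H\in C^{1,\alpha}(I^+(o))$ under the following hypotheses, in which norms refer to the Riemannian metric $\eta_E=\eta+2T^\flat\otimes T^\flat$:
\begin{itemize}
\item[(H1)] $\ell\mapsto \ell\bar H(o+\ell q)$ is non-decreasing for each $q\in\h^m$;
\item[(H2)] $\|\bar H\|_{C^1(I^+(o))}\le\Lambda$ for a constant $\Lambda$;
\item[(H3)] for some $0<l\le1\le L$ and every $q\in\h^m$,
\[
l\bar H(o+lq)<1<L\bar H(o+Lq).
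\]
\end{itemize}
Their solution lies in $C^{2,\alpha}(\h^m)$, takes values in $[\ln l,\ln L]$, and has bounded tilt function.

\subsection{Main result}
We prove their theorem in the following stronger form.

\begin{Theorem}\label{thm:main}
Let $\bar H\in C^1(I^+(o))$ satisfy \textup{(H2)} and \textup{(H3)}. Then there is a function $u$, belonging to $C^{2,\alpha}(\h^m)$ for every $\alpha\in(0,1)$, whose radial graph is spacelike and solves \eqref{eq:problem}. Moreover,
\[
\ln l\le u\le\ln L,\qquad w_u\le (L/l)^{m(\Lambda L+2)}.
\]
\end{Theorem}

As in \cite{CIM}, the solution is a limit of solutions of Dirichlet problems on large balls, and the main task is to keep $|Du|$ away from $1$ independently of the radius. The proof in \cite{CIM} does this by Bartnik's method \cite{B84,B88}. It computes the Laplacian of $w_u$ on the graph, absorbs the error terms by a refined inequality for the second fundamental form, and studies the interior and boundary maxima of $w_ue^{\pm\lambda u}$. Gerhardt \cite{G} had used an estimate of the same type in open spacetimes asymptotic to Robertson--Walker ones. In addition, \cite{CIM} relies on Bartnik's existence theorem \cite{B88} for the Dirichlet problems, and on the potential estimates of Kuusi and Mingione \cite{KM} for compactness.

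Our starting point is that the equation, divided by $w_u$, has a bounded right-hand side, while its left-hand side is odd in $u$ and invariant under the reflections of $\h^m$. One explicit function of one variable then serves both as a boundary barrier and as a modulus of continuity (Lemma~\ref{lem:gradient}). The argument uses the equation only at points where $|Du|$ equals the slope of this function. We can therefore make the operator uniformly elliptic from the outset, and existence follows from the classical theory in \cite{GT}. None of the results mentioned in the previous paragraph is needed.

The technique behind Lemma~\ref{lem:gradient} is well known in other settings. Gradient bounds by doubling the variables go back to Kruzhkov \cite{K} and to Ishii and Lions \cite{IL}. We use the two-point function of Andrews and Clutterbuck \cite{AC09,AC13}, who treated parabolic equations on convex domains and on manifolds. The closest elliptic results known to us are those of Andrews and Xiong \cite{AX} on isotropic equations. Moving the two points as mirror images is the idea of coupling by reflection, see \cite{C}. Truncating the operator is also a standard device, used for instance in \cite{BI}. Finally, for Cartesian graphs, tilt bounds that involve no derivative of the mean curvature were obtained with integral methods by Bartnik and Simon \cite{BS}; see \cite{DM} for recent results with unbounded curvature. Our contribution is the observation that the two-point method, with the barrier \eqref{eq:omega}, is enough for \eqref{eq:problem}.

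Section~\ref{sec:prelim} derives the equation, deals with the ALC condition, and states the elliptic theory that we quote. The height and gradient estimates are in Section~\ref{sec:estimates}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\subsection*{Notation}
\begin{itemize}
\item[$-$] After a translation, $o=0$. We set $I^+=I^+(0)$ and $\ell(p)=\sqrt{-\langle p,p\rangle}$ for $p\in I^+$. Points of $\LM^{m+1}$ are written $p=(p^0,p')\in\R\times\R^m$.
\item[$-$] $D$, $\Delta$ and $d(\cdot,\cdot)$ are the connection, Laplacian and distance of $\h^m$, and $B_r(q)$ is an open geodesic ball. The flat connection of $\LM^{m+1}$ is $\bnabla$.
\item[$-$] $u\in C^{2,\alpha}(\h^m)$ means that the norms $\|u\|_{C^{2,\alpha}(B_1(q))}$, computed in the Poincar\'e model centred at $q$, are bounded independently of $q$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Spacelike radial graphs}
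For vector fields $X,Y$ tangent to $\h^m$ we have
\begin{equation}\label{eq:gauss}
\bnabla_Xq=X,\qquad \bnabla_XY=D_XY+h(X,Y)\,q .
\end{equation}
The map $F(q)=e^{u(q)}q$ has differential $F_*X=e^u(X+du(X)q)$, so it induces the metric $g=e^{2u}(h-du^2)$. Thus $\Sigma_u$ is spacelike exactly when $|Du|<1$, and then
\[
N=w\,(q+Du),\qquad w=w_u=(1-|Du|^2)^{-1/2}.
\]
By \eqref{eq:gauss}, the second fundamental form is
\[
\second(X,Y)=\langle\bnabla_XN,F_*Y\rangle=we^u\,(h-du^2+D^2u)(X,Y).
\]
Its trace with respect to $g^{ij}=e^{-2u}(h^{ij}+w^2u^iu^j)$ is
\[
mH_u=we^{-u}\big(m+\Delta u+w^2D^2u(Du,Du)\big).
\]
Hence the condition $H_u=\bar H|_{\Sigma_u}$ is equivalent to
\begin{equation}\label{eq:pde}
\Delta u+\frac{D^2u(Du,Du)}{1-|Du|^2}=m\Big(e^u\bar H(e^uq)\sqrt{1-|Du|^2}-1\Big).
\end{equation}

\subsection{ALC hypersurfaces}
A point $p$ belongs to $\mathcal D(\Sigma)$ if all past-inextendible causal curves starting at $p$ meet $\Sigma$, or if all future-inextendible ones do.

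\begin{Lemma}\label{lem:alc}
If $u:\h^m\to\R$ is continuous and bounded, then $\mathcal D(\Sigma_u)=I^+$.
\end{Lemma}

\begin{proof}
Let $p\notin I^+$, so that $p^0\le|p'|$, and write $p'=|p'|e$ with $|e|=1$. The null line $p+\R(1,e)$ misses $I^+$, which contains $\Sigma_u$. So $p\notin\mathcal D(\Sigma_u)$.

Now let $p\in I^+$. The function $G(x)=\ln\ell(x)-u(x/\ell(x))$ is continuous on $I^+$ and vanishes exactly on $\Sigma_u$. It is negative where $\ell$ is small and positive where $\ell$ is large. Let $\gamma$ be a causal curve starting at $p$, inextendible in its direction of travel. Then $|\gamma^0|\to\infty$, because the increments of the monotone function $\gamma^0$ dominate those of the space components, and $\gamma$ has no limit point.

If $G(p)\ge0$ and $\gamma$ is past-pointing, then $\gamma$ leaves $I^+$, and $\ell(\gamma)\to0$ at the first exit. So $G$ vanishes somewhere on $\gamma$. If $G(p)\le0$ and $\gamma$ is future-pointing, then $V=\gamma-p$ satisfies $V^0\ge|V'|$. Hence $\gamma$ stays in $I^+$ and
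\[
\ell(\gamma)^2\ge-2\langle p,V\rangle\ge2(p^0-|p'|)V^0\to\infty ,
\]
so again $G$ vanishes somewhere on $\gamma$. In both cases $p\in\mathcal D(\Sigma_u)$.
\end{proof}

\subsection{Classical elliptic theory}
We quote three facts from \cite{GT}. Here $\Omega'\Subset\Omega$ are Euclidean balls and $\beta\in(0,1)$.

\smallskip
\noindent(E1) \emph{H\"older estimate for the gradient} \cite[Theorems 13.6, 13.7]{GT}. Let $u\in C^2(\overline\Omega)$ solve an elliptic equation
\[
a^{ij}(x,\partial u)\,\partial_{ij}u+b(x,u,\partial u)=0,
\]
where $a^{ij}(x,\xi)$ is $C^1$ and $b(x,t,\xi)$ is continuous. Suppose that $\|u\|_{C^1(\overline\Omega)}\le A$. Suppose also that, for $x\in\overline\Omega$ and $|t|+|\xi|\le A$, we have $(a^{ij})\ge\mu^{-1}I$, and that $b$, the $a^{ij}$ and the first derivatives of the $a^{ij}$ are bounded by $\mu$. Then $\|u\|_{C^{1,\beta}(\overline{\Omega'})}\le C$ for some $\beta$ and $C$ depending only on $m,A,\mu,\Omega,\Omega'$. If $u=0$ on $\partial\Omega$, this also holds with $\Omega'=\Omega$.

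\smallskip
\noindent(E2) \emph{Linear Schauder theory} \cite[Theorems 3.7, 6.2, 6.6, 6.14, Lemma 6.16]{GT}. Let $\mathcal L=a^{ij}(x)\partial_{ij}+b^i(x)\partial_i$, where $(a^{ij})\ge\mu^{-1}I$ and the coefficients have $C^{0,\beta}(\overline\Omega)$ norm at most $\mu$. Let $\varphi\in C^{0,\beta}(\overline\Omega)$. Then $\mathcal Lz=\varphi$ has a unique solution $z\in C^2(\overline\Omega)$ that vanishes on $\partial\Omega$, and $\|z\|_{C^{2,\beta}(\overline\Omega)}\le C\|\varphi\|_{C^{0,\beta}(\overline\Omega)}$. Whatever its boundary values, a solution $z\in C^2(\overline\Omega)$ satisfies
\[
\|z\|_{C^{2,\beta}(\overline{\Omega'})}\le C\big(\|z\|_{C^0(\overline\Omega)}+\|\varphi\|_{C^{0,\beta}(\overline\Omega)}\big).
\]
The constants depend only on $m,\mu,\beta,\Omega,\Omega'$.

\smallskip
\noindent(E3) \emph{Leray--Schauder theorem} \cite[Theorem 11.3]{GT}. Let $S$ be a continuous map of a Banach space into itself that sends bounded sets to precompact sets. If the solutions of $u=\sigma Su$, $0<\sigma\le1$, form a bounded set, then $S$ has a fixed point.

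\section{Main estimates}\label{sec:estimates}

From now on $\bar H$ satisfies (H2) and (H3); in particular $l<L$. Set
\[
M=\ln(L/l),\qquad K=m(\Lambda L+1),\qquad k=K+m,
\]
and define $\rho>0$ and $\theta\in(0,1)$ by
\begin{equation}\label{eq:theta}
\cosh(k\rho)=e^{kM},\qquad \theta=\tanh(k\rho).
\end{equation}
We modify \eqref{eq:pde} outside the range
\begin{equation}\label{eq:range}
\ln l\le u\le\ln L,\qquad |Du|\le\theta .
\end{equation}
Choose $\chi\in C_c^\infty(\R)$ with $\chi\ge0$ and $\chi(z)=(1-z)^{-1}$ for $0\le z\le\theta^2$. Let $\Theta(q,t)=e^t\bar H(e^tq)$ for $\ln l\le t\le\ln L$, and extend $\Theta$ continuously so that it is independent of $t$ on each side of this interval. Define
\begin{align*}
Qu&=\Delta u+\chi(|Du|^2)\,D^2u(Du,Du),\\
f(q,t,z)&=m\Big(\Theta(q,t)\sqrt{1-\min\{z,\theta^2\}}-1\Big).
\end{align*}
The operator $Q$ is uniformly elliptic, commutes with isometries, and satisfies $Q(-u)=-Qu$. We have $\eta_E=e^{2t}(dt^2+h)$ in the coordinates $(q,t)\mapsto e^tq$, so (H2) shows that $\Theta$ is Lipschitz and $|\Theta|\le\Lambda L$. Therefore
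\begin{equation}\label{eq:f}
|f|\le K\quad\text{and}\quad f\text{ is Lipschitz on }\h^m\times\R\times[0,\infty).
\end{equation}
For a geodesic ball $B\subset\h^m$ and $0<\sigma\le1$, consider the problem
\begin{equation}\label{eq:dirichlet}
Qu=\sigma f(q,u,|Du|^2)\ \text{ in }B,\qquad u=0\ \text{ on }\partial B .
\end{equation}
When $\sigma=1$ and \eqref{eq:range} holds, the equation in \eqref{eq:dirichlet} is \eqref{eq:pde}. We now show that every solution of \eqref{eq:dirichlet} satisfies \eqref{eq:range}.

\subsection{Height estimates}

\begin{Proposition}\label{prop:height}
If $u\in C^2(\overline B)$ solves \eqref{eq:dirichlet}, then $\ln l\le u\le\ln L$.
\end{Proposition}

\begin{proof}
If $\max u>\ln L\ge0$, the maximum is attained at an interior point $q$. There $Du=0$, and (H3) gives
\[
0\ge\Delta u=\sigma m\big(L\bar H(Lq)-1\big)>0,
\]
which is absurd. In the same way, a minimum below $\ln l$ would give $0\le\Delta u=\sigma m(l\bar H(lq)-1)<0$.
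\end{proof}

\subsection{Gradient estimates}
By Proposition~\ref{prop:height} and \eqref{eq:f}, the next lemma applies to all solutions of \eqref{eq:dirichlet}.

\begin{Lemma}\label{lem:gradient}
Let $u\in C^2(\overline B)$ vanish on $\partial B$, and suppose that $|u|\le M$ and $|Qu|\le K$ in $B$. Then $|Du|\le\theta$.
\end{Lemma}

\begin{proof}
Define
\begin{equation}\label{eq:omega}
\omega(t)=
\begin{cases}
M-\dfrac1k\ln\cosh\big(k(\rho-t)\big)&\text{if }0\le t\le\rho,\\[4pt]
M&\text{if }t\ge\rho .
\end{cases}
\end{equation}
By \eqref{eq:theta} we have $\omega(0)=0$, and on $(0,\rho)$
\[
\omega'=\tanh\big(k(\rho-t)\big)\in(0,\theta),\qquad \omega''=-k\big(1-(\omega')^2\big).
\]
In particular $\omega$ is non-decreasing and concave, and $\omega(t)\le2\omega(t/2)\le\theta t$.

Let $P=\{q\in\h^m\,;\ \langle q,e\rangle=0\}$ be a totally geodesic hyperplane, where $\langle e,e\rangle=1$. The signed distance $s$ from $P$ satisfies $|Ds|=1$ and $\sinh s=\langle q,e\rangle$. By \eqref{eq:gauss}, $D^2(\sinh s)=(\sinh s)\,h$, that is, $D^2s=\tanh s\,(h-ds^2)$. Hence, on the set $\{0<s<\rho\}$, the function $\psi=\omega(s)$ satisfies
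\begin{equation}\label{eq:barrier}
Q\psi=\frac{\omega''}{1-(\omega')^2}+(m-1)\,\omega'\tanh s\le-k+m-1<-K .
\end{equation}

\medskip
\noindent\textit{Step 1: $|u(x)|\le\omega(d(x,y))$ for all $x\in\overline B$ and $y\in\partial B$.}

\smallskip
Take $P$ tangent to $\partial B$ at $y$, oriented so that $s>0$ in $B$. Suppose that $u-\psi$ has a positive maximum over $\overline B$. The maximum point is interior because $u=0$ on $\partial B$, and $s<\rho$ there because $u\le M$. At this point $Du=D\psi$ and $D^2u\le D^2\psi$, so $Qu\le Q\psi<-K$, a contradiction. The same argument applies to $-u$. Thus $|u(x)|\le\omega(s(x))\le\omega(d(x,y))$.

\medskip
\noindent\textit{Step 2: for all $x,y\in\overline B$,}
\[
Z(x,y):=u(x)-u(y)-2\omega\big(\tfrac12d(x,y)\big)\le0 .
\]

Suppose that $Z$ has a positive maximum at $(x,y)$. Then $x\ne y$, and $d(x,y)<2\rho$ because $|u|\le M$. Both points lie in $B$, by Step 1 and the inequality $\omega(t)\le2\omega(t/2)$.

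Now take for $P$ the perpendicular bisector of the segment from $y$ to $x$, oriented so that $s(x)=\frac12d(x,y)\in(0,\rho)$. At $x$, the functions $s$ and $d(\cdot,y)$ have the same gradient, namely the unit tangent of the segment. Since $x$ is a critical point of $Z(\cdot,y)$, we get
\begin{equation}\label{eq:first}
Du(x)=D\psi(x).
\end{equation}
Let $R$ be the reflection across $P$, so that $Rx=y$, and set $v=-u\circ R$ near $x$. For $q$ near $x$ we have $d(q,Rq)=2s(q)$. Hence the function
\[
q\longmapsto Z(q,Rq)=u(q)+v(q)-2\psi(q)
\]
has a local maximum at $x$. Together with \eqref{eq:first}, this gives
\[
Du=Dv=D\psi,\qquad D^2u+D^2v\le2D^2\psi\qquad\text{at }x .
\]
As the three gradients agree, $Qu$, $Qv$ and $Q\psi$ are, at $x$, the traces of the three Hessians against the same positive definite matrix. Since $Qv(x)=-Qu(y)$, we conclude from \eqref{eq:barrier} that
\[
-2K\le Qu(x)-Qu(y)=Qu(x)+Qv(x)\le2Q\psi(x)<-2K .
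\]
This contradiction proves Step 2.

\medskip
It follows that $|u(x)-u(y)|\le\theta\,d(x,y)$ on $\overline B$, and so $|Du|\le\theta$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

In the Poincar\'e model centred at a point $p\in\h^m$, the geodesic balls $B_r(p)$ are Euclidean balls, and
\[
Qu=a^{ij}\big(\partial_{ij}u-\Gamma^n_{ij}\,\partial_nu\big),\qquad a^{ij}=h^{ij}+\chi(|Du|^2)\,u^iu^j .
\]
The coefficients are smooth functions of $(x,\partial u)$ that do not depend on $p$, and $(a^{ij})\ge(h^{ij})$. By \eqref{eq:f}, the estimate (E1) therefore applies on $B_r(p)$ to the solutions of $Qu=\sigma f$ that satisfy \eqref{eq:range}, with constants independent of $u$, $\sigma$ and $p$.

\medskip
\noindent\textit{Step 1: on every ball $B$, problem \eqref{eq:dirichlet} with $\sigma=1$ has a solution.}

\smallskip
By Section~\ref{sec:estimates} and (E1), there are $\beta\in(0,1)$ and $C$, depending on $B$, such that
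\begin{equation}\label{eq:apriori}
\|u\|_{C^{1,\beta}(\overline B)}\le C
\end{equation}
for all $\sigma\in(0,1]$ and all solutions $u\in C^2(\overline B)$ of \eqref{eq:dirichlet}. For $v\in C^{1,\beta}(\overline B)$, let $Sv=z$ be the solution of the linear problem
\[
\Delta z+\chi(|Dv|^2)\,D^2z(Dv,Dv)=f(q,v,|Dv|^2)\ \text{ in }B,\qquad z=0\ \text{ on }\partial B .
\]
By \eqref{eq:f} and (E2), $S$ is well defined and sends bounded subsets of $C^{1,\beta}(\overline B)$ to bounded subsets of $C^{2,\beta}(\overline B)$. The latter are precompact in $C^2(\overline B)$, hence in $C^{1,\beta}(\overline B)$. The map $S$ is also continuous: if $v_j\to v$, every $C^2$ limit point of $(Sv_j)$ solves the linear problem for $v$, and so equals $Sv$. Finally, if $u=\sigma Su$, then $u$ solves \eqref{eq:dirichlet} and thus obeys \eqref{eq:apriori}. By (E3), $S$ has a fixed point, which is the required solution.

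\medskip
\noindent\textit{Step 2: passage to the limit.}

\smallskip
Fix $q_0\in\h^m$, and let $u_j$ be a solution given by Step 1 on $B_j(q_0)$. Each $u_j$ satisfies \eqref{eq:range}. Let $p$ be any point with $B_4(p)\subset B_j(q_0)$. The following bounds are independent of $j$ and $p$. By (E1), $u_j$ is bounded in $C^{1,\beta'}(B_3(p))$ for some $\beta'\in(0,1)$. Viewing the equation as a linear one, we obtain from \eqref{eq:f} and (E2) a bound in $C^{2,\beta'}(B_2(p))$. The coefficients and the right-hand side are then uniformly Lipschitz on $B_2(p)$, so (E2) gives
\[
\|u_j\|_{C^{2,\alpha}(B_1(p))}\le C_\alpha\qquad\text{for every }\alpha\in(0,1).
\]
By the Arzel\`a--Ascoli theorem, a subsequence converges in $C^2_{\mathrm{loc}}(\h^m)$ to a function $u$ that obeys the same bounds. Thus $u\in C^{2,\alpha}(\h^m)$ for every $\alpha\in(0,1)$.

The limit satisfies \eqref{eq:range} and $Qu=f(q,u,|Du|^2)$, and therefore solves \eqref{eq:pde}. Hence $\Sigma_u$ is spacelike, $H_u=\bar H|_{\Sigma_u}$, and $\ln l\le u\le\ln L$. By \eqref{eq:theta},
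\[
w_u\le(1-\theta^2)^{-1/2}=\cosh(k\rho)=e^{kM}=(L/l)^{m(\Lambda L+2)} .
\]
Finally, $\mathcal D(\Sigma_u)=I^+$ by Lemma~\ref{lem:alc}. \qed

\end{document}
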